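\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\OPT}{OPT}

\title{An Algorithm for Monotone-Cost Selection\\ with Constant Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the priced information model of Charikar et al.\ (STOC 2000), every comparison has its own known cost, and an algorithm is measured against the cheapest proof of its answer. With arbitrary costs, even finding the maximum of $n$ keys has competitive ratio $\Omega(n)$. Gupta and Kumar (FOCS 2001) therefore proposed \emph{monotone} costs: keys have weights, and a comparison never becomes cheaper when one of its keys is replaced by a heavier one.

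The competitive ratio of selection in this model has been open. Kannan and Khanna (SODA 2003) find the key of any given rank with ratio $O(\log^2 n)$. To our knowledge, constant ratios are known only for special ranks or special cost functions.

We give a deterministic polynomial-time algorithm, InversionSelect, with competitive ratio $O(1)$ for every rank and every monotone cost function. It follows that $d$ ranks can be selected with the optimal ratio $O(\log(d+1))$. The algorithm adapts the backbone and the cost balancing that Goswami and Jacob used for bichromatic sorting.
\end{abstract}

\section{Introduction and main results}

Charikar, Fagin, Guruswami, Kleinberg, Raghavan and Sahai~\cite{CFGKRS} asked how to evaluate a function when each piece of information about its input must be bought. Their benchmark is the cheapest set of purchases that proves the value of the function on the input at hand. For comparison problems, the items for sale are the comparisons. Some restriction on the prices is needed, since otherwise an algorithm for the maximum can be forced to pay $\Omega(n)$ times the benchmark~\cite{GK01}.

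A natural restriction, due to Gupta and Kumar~\cite{GK01}, is that each key has a known \emph{weight}, such as the length of a record, and that the cost of a comparison is a symmetric nondecreasing function of the two weights. The function is otherwise arbitrary, and the weights say nothing about the order of the keys. We number the keys $1,\dots,n$ from light to heavy, and call a symmetric cost function $c$ with values in $[0,\infty]$ \emph{monotone} if
\[
c(x,y)\le c(x,z)\qquad\text{for all distinct keys $x,y,z$ with $y$ lighter than $z$.}
\]

In \emph{monotone-cost selection} we are given $c$ and a rank $k$. The keys have a hidden total order $\prec$, and we must find the key $m$ of rank $k$. Throughout, \emph{lighter} and \emph{heavier} refer to the known numbering, while \emph{below} and \emph{above} refer to $\prec$. A \emph{proof} is a set of comparisons such that $m$ has rank $k$ in every order consistent with their outcomes. Let $\OPT=\OPT(c,k,\prec)$ be the least cost of a proof. An algorithm has \emph{competitive ratio} at most $\rho$ if
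\[
\mathrm{Cost}(c,k,\prec)\le \rho\cdot\OPT(c,k,\prec)\qquad\text{for all monotone $c$, all $k$ and all $\prec$.}
\]

With unit costs, $\OPT=n-1$, and linear-time selection~\cite{BFPRT} has constant ratio. For general monotone costs, Kannan and Khanna~\cite{KK03} identified selection as the most difficult of the standard comparison problems and achieved ratio $O(\log^2 n)$. We know of no later improvement. The question left by their work is: \emph{does selection have constant competitive ratio under all monotone costs, as it does under unit costs?}

\subsection{Related Work}

Gupta and Kumar~\cite{GK01} studied sorting, maximum finding and median finding under structured costs, with guarantees that depend on the restrictions placed on the cost function. Besides their general bound, Kannan and Khanna~\cite{KK03} gave a randomized $O(1)$-competitive selection algorithm for the case where a comparison costs the smaller of the two weights. Other cost models include metric costs~\cite{GK05} and random costs~\cite{AKM}. Berendsohn~\cite{Ber} studies selection when some outcomes are known in advance. Sorting with costs in $\{1,\infty\}$ was introduced in~\cite{HKK} and can now be done with $O(n\log n)$ expected comparisons~\cite{DM}.

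\medskip
\noindent\textit{Bichromatic sorting:} Here the keys are red or blue, and comparisons between different colors are the cheap ones. Goswami and Jacob~\cite{GJ} gave an $O(\log^3 n)$-competitive algorithm called InversionSort. It keeps a sorted list of pivots, the \emph{backbone}, whose gaps define overlapping subproblems. It cannot tell in which subproblems expensive comparisons are justified, so it spends on them at the same rate as on cheap probes. The analysis shows that the cheapest proof pays for a large enough share of the subproblems, and charges the others to these. We follow this plan. Their theorem itself does not apply: the costs are not monotone, and a proof of one rank can be far cheaper than a proof of the sorted order.

\subsection{Our Results}

We answer the question in the affirmative, without using randomness.

\begin{theorem}[Constant Competitiveness of InversionSelect]\label{thm:main}
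There is a deterministic polynomial-time algorithm InversionSelect that, for every monotone cost function and every rank $k$, finds the key $m$ of rank $k$ at cost at most $3000\cdot\OPT$. It also determines which keys are below $m$ and which are above.
\end{theorem}

For several ranks, a proof must establish each of them. Recursion on the middle rank gives the following bound (Appendix~\ref{app:multi}), which covers the whole range from selection to sorting.

\begin{corollary}\label{cor:multi}
Under monotone costs, any $d$ ranks can be selected deterministically with competitive ratio $O(\log(d+1))$. The dependence on $d$ is optimal, even for randomized algorithms.
\end{corollary}

Theorem~\ref{thm:main} does not extend to the bichromatic costs of~\cite{GJ}. For those, deterministic selection has ratio $\Omega(n)$ (Appendix~\ref{app:bichromatic}).

In addition to the plan of~\cite{GJ}, we use several older ideas. Taking keys from light to heavy and grouping costs by factors of two are standard devices for structured costs; see~\cite{GK01,KK03}. The pivots that this produces form a search path in a Cartesian tree~\cite{Vui}. Moving a finger by one position per probe resembles frugal quantile estimation~\cite{MMS} and the backtracking walk of noisy search~\cite{FRPU}. Our choice of splitters is a weighted form of the median-of-medians argument~\cite{BFPRT}. The new ingredient is a way to combine these so that spending on a wrong subproblem is repaid by discarded keys, however uneven the costs are.

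\medskip
\noindent\textbf{Future Directions:} We have not optimized the constant. The unit-cost median shows that it cannot be less than $2$ for deterministic algorithms~\cite{BJ}, and it would be interesting to know whether other monotone costs are strictly harder than unit costs. Our method also leaves open the ratio of selection under metric costs.

\medskip
\noindent\textbf{Roadmap:} Section~\ref{sec:def} defines the algorithm. Section~\ref{sec:structure} reduces Theorem~\ref{thm:main} to three lemmas, which are proved in Section~\ref{sec:details}. The appendices treat zero and infinite costs, several ranks, and bichromatic costs.

\section{InversionSelect: Definition}\label{sec:def}

Consider Quickselect with the lightest remaining key as its pivot. Each of its comparisons is affordable on its own, but an expensive key may be compared with very many pivots. We therefore separate the two tasks that Quickselect performs: producing the next pivot, and deciding on which side of $m$ that pivot lies.

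The first task is done by a procedure we call the \emph{sweep}, which costs $O(\OPT)$ if it is told the sides. InversionSelect does not know the sides, so it runs many copies of the sweep on different guesses, one for each gap of a backbone. It works in rounds. A round distributes a budget among the copies and then determines the true side of at most two pivots.

We assume that $n\ge2$ and that all costs are positive and finite. Appendix~\ref{app:costs} removes the assumption on the costs. We use two artificial keys $\bot$ and $\top$, below and above all others, with which comparisons are free.

\subsection{The sweep and its copies}

The sweep (Algorithm~\ref{alg:sweep}) keeps two \emph{fences} $f^-\prec f^+$, a set $L$ of \emph{live} keys, and a \emph{level} $\ell(x)$ for every key. It tests a key against the fences only when the cost of that key has more than doubled, or when the key is the next candidate for a pivot. Thus $L$ may contain keys outside the fences, like the spill-in of~\cite{GJ}. There are two kinds of \emph{steps}, and each has a \emph{price}.
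\begin{itemize}
\item $\textsc{Check}(x)$ has price $4\ell(x)$. It compares $x$ with both fences. If $x\prec f^-$, it removes $x$ from $L$ and labels it \emph{low}. If $x\succ f^+$, it removes $x$ from $L$ and labels it \emph{high}.
\item $\textsc{Raise}(x,q)$ has price $c(x,q)$. It sets $\ell(x)\gets c(x,q)$ and makes no comparison.
\end{itemize}
The sweep also asks \emph{questions}. These are free and do not count as steps.

\begin{algorithm}[ht]
\caption{The sweep}\label{alg:sweep}
\begin{algorithmic}
\STATE $L\gets\{1,\dots,n\}$; \ $f^-\gets\bot$; \ $f^+\gets\top$; \ $\ell(x)\gets\min_{y\ne x}c(x,y)$ for every key $x$
\WHILE{$L\ne\emptyset$}
  \STATE $q\gets$ the lightest key of $L$; \ $\textsc{Check}(q)$
  \IF{$q\in L$}
    \FOR{each $x\in L\setminus\{q\}$ with $c(x,q)>2\ell(x)$, from light to heavy}
      \STATE $\textsc{Check}(x)$
      \IF{$x\in L$}
        \STATE $\textsc{Raise}(x,q)$
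      \ENDIF
    \ENDFOR
    \STATE \textbf{ask} whether $q$ is low or high
    \STATE remove $q$ from $L$ and label it with the answer
    \STATE set $f^-\gets q$ if the answer is low, and $f^+\gets q$ if it is high
  \ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{definition}[Copies and the true run]
A \emph{copy} is a suspended execution of the sweep, together with the amount already paid toward its next step. A copy is \emph{truthful} if it has received the answer low only for keys $q\prec m$, and the answer high only for keys $q\succ m$. The \emph{true run} is the execution with these correct answers, up to the moment when it asks about $m$.
\end{definition}

In a truthful copy, $m$ is strictly between the fences, so no check removes it. Hence the true run does reach the question about $m$, and every truthful copy is a prefix of the true run.

To \emph{run a copy with credit $\delta$}, we pay $\delta$ toward the prices of its next steps, in order. A step is executed at the moment it is fully paid. Questions are answered as they arise, for as long as some credit remains. If the sweep ends, the remaining credit is lost. In particular, a copy that is waiting for an answer holds no partial payment.

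\subsection{The backbone and its inversions}\label{sec:walk}

Between rounds, InversionSelect stores the following:
\begin{itemize}[noitemsep]
\item a set $A\ni m$ of \emph{active} keys, and the side of $m$ on which each inactive key lies;
\item the rank $r$ of $m$ within $A$;
\item a truthful copy with no partial payment, called the \emph{trusted copy}.
\end{itemize}
To \emph{retire} a key is to remove it from $A$, record its side, and decrease $r$ by one if it is below $m$. The \emph{margin} is
\[
t=\min\{r,\ |A|+1-r\}.
\]
Retiring a key never increases the margin.

We describe and analyze a round that starts with $t=r$. If $t<r$, the whole round is mirrored: we exchange below with above, low with high, left with right, and $r$ with $|A|+1-r$. The sweep is symmetric under this exchange.

\begin{definition}[Stakes, reserve and probes]
The \emph{stake} $s(x)$ of a key is its level in the trusted copy at the start of the round. List the active keys as $x_1,\dots,x_{|A|}$ in order of nonincreasing stake. The keys $x_1,\dots,x_{t-1}$ form the \emph{reserve}, and $x_t,\dots,x_{|A|}$ are the \emph{probes}. The \emph{budget} $S$ of the round is the total stake of the probes.
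\end{definition}

\begin{definition}[Backbone, gaps and finger]
The \emph{backbone} is a list $\bot=u_0\prec u_1\prec\dots\prec u_j\prec u_{j+1}=\top$. Its inner elements, the \emph{pivots}, are keys that were active at the start of the round. Each \emph{gap} $(u_i,u_{i+1})$ owns a copy. The \emph{finger} points to one gap. A round starts with the single gap $(\bot,\top)$, which owns a duplicate of the trusted copy.
\end{definition}

To \emph{refine with credit $\delta$}, we run the copy of the finger's gap $(a,b)$ with credit $\delta$. A question about an inactive key is answered with its recorded side. A question about an active key $q$ makes $q$ a pivot and replaces $(a,b)$ by two gaps. The gap $(a,q)$ receives the copy with the answer high, and $(q,b)$ receives a duplicate with the answer low. The finger and all remaining credit go to the \emph{left} gap $(a,q)$, where the refinement continues in the same way.

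The \emph{walk} processes the probes in the order $x_t,x_{t+1},\dots$. It determines the position of the current probe $x$ relative to the ends of the finger's gap $(a,b)$, and acts as follows.
\begin{enumerate}
\item If $x\succeq b$, issue the \emph{ticket} $[b,b]$ and move the finger one gap to the right.
\item If $x\prec a$, move the finger one gap to the left. No ticket is issued.
\item If $a\preceq x\prec b$, refine with credit $s(x)$. Let $(a,b')$ be the finger's gap afterwards. Issue the ticket $[a,b']$, and store with it a snapshot of the copy of that gap.
\end{enumerate}
The \emph{value} of a ticket is the stake of the probe that issued it. Rule 3 is the cost balancing: a probe buys an amount of sweeping equal to its own stake. No key is retired during the walk.

\begin{definition}[Inversion]
Suppose that a probe $x$ moves the finger to the right across a pivot $u$, and that a later probe $y$ is the next to move it back across $u$. Then $y\prec u\preceq x$, and we call $(x,y)$ an \emph{inversion at $u$}.
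\end{definition}

An inversion is useful whichever side of $m$ its pivot is on. If $m\prec u$ we can retire $x$, and if $u\prec m$ we can retire $y$.

Whenever we need the relation between a key $x$ and a pivot $u$, we \emph{locate $x$ against $u$} as follows. If $x$ is a pivot, we read the answer from the backbone. If $x$ was no longer live in the copy whose question created $u$, we read the answer from its label in that copy. Otherwise we compare $x$ with $u$.

\subsection{Description of InversionSelect}

Let $T$ be the total value of the tickets. The first probe always issues a ticket, so $T>0$. We choose two \emph{splitters} from the backbone, without making any comparison:
\begin{itemize}[noitemsep]
\item $g$ is the highest element such that the tickets $[a,b]$ with $a\succeq g$ have total value at least $T/3$;
\item $h$ is the lowest element such that the tickets $[a,b]$ with $b\preceq h$ have total value at least $T/3$.
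\end{itemize}
We have $g\ne\top$ and $h\ne\bot$, but $g$ need not be below $h$.

The procedure $\textsc{Split}(u)$ finds the side of a pivot $u$, using the current $A$ and $r$. It first locates all active probes and all active pivots against $u$. It then locates the other active keys one at a time, in order of decreasing index in the list $x_1,\dots,x_{t-1}$, until one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item At least $r$ located keys are below $u$. Then $m\prec u$, and it retires all located keys $x\succeq u$.
\item At least $|A|+1-r$ located keys are above $u$. Then $m\succ u$, and it retires all located keys $x\preceq u$.
\item All active keys are located, and neither (i) nor (ii) holds. Then at most $r-1$ active keys are below $u$ and at most $|A|-r$ are above it, so $u=m$. It retires all other active keys.
\end{enumerate}
If one of these conditions already holds after the first phase, no further key is located. Algorithm~\ref{alg:select} puts the parts together.

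\begin{algorithm}[ht]
\caption{InversionSelect}\label{alg:select}
\begin{algorithmic}
\STATE $A\gets\{1,\dots,n\}$; \ $r\gets k$; \ trusted copy $\gets$ the initial state of the sweep
\WHILE{$|A|\ge2$}
  \STATE compute the margin, the stakes and the probes, mirroring the round if necessary
  \STATE start a new backbone and perform the walk
  \STATE compute the splitters $g$ and $h$
  \FOR{$u=g,h$}
    \IF{$u\notin\{\bot,\top\}$}
      \STATE $\textsc{Split}(u)$; if it reports $u=m$, stop and output $u$
    \ENDIF
  \ENDFOR
  \IF{the outcome is $g\prec m\prec h$}
    \STATE trusted copy $\gets$ the snapshot of the last ticket $[a,b]$ with $a\preceq g$ and $h\preceq b$
    \STATE if it holds a partial payment, execute the partly paid step
  \ENDIF
\ENDWHILE
\STATE output the only key of $A$
\end{algorithmic}
\end{algorithm}

\section{InversionSelect Analysis: Proof Structure}\label{sec:structure}

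All charges are expressed through the true run. Let $\ell^*(x)$ be the level of $x$ at the end of that run. Let $\gamma_1\ge\dots\ge\gamma_n$ be these final levels in sorted order, and let $\Lambda$ be their sum. The algorithm does not know these numbers. The following lemma is the only one of the three that depends on monotonicity.

\begin{lemma}[The true run is cheap]\label{lem:true}
We have $\Lambda\le2\OPT$, and the steps of the true run have total price at most $10\Lambda$.
\end{lemma}

A round can make progress in three ways. If it changes the margin from $t$ to $t'$, define
\begin{align*}
\Delta_{\mathrm{keys}}&=\text{the sum of $\ell^*(x)$ over the keys retired in the round},\\
\Delta_{\mathrm{margin}}&=\textstyle\sum_{i=t'}^{t-1}\gamma_i,\\
\Delta_{\mathrm{run}}&=\text{the total price of the steps by which the trusted copy advances}.
\end{align*}
In the last round we also include $\ell^*(m)$ in $\Delta_{\mathrm{keys}}$. A key is retired only once, the margin never increases, and the trusted copy only moves forward along the true run. Summing over all rounds therefore gives
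\begin{equation}\label{eq:totals}
\sum\Delta_{\mathrm{keys}}\le\Lambda,\qquad
\sum\Delta_{\mathrm{margin}}\le\Lambda,\qquad
\sum\Delta_{\mathrm{run}}\le10\Lambda .
\end{equation}

The reserve may be far more expensive than the budget. However, a split that goes deep into the reserve leaves $m$ close to one end of the active set, and the drop in the margin pays for this.

\begin{lemma}[Cost of a round]\label{lem:cost}
The comparisons of a round with budget $S$ cost at most $17S+4\Delta_{\mathrm{margin}}+\Delta_{\mathrm{run}}$.
\end{lemma}

It remains to pay for the budget, most of which may have gone to copies with wrong guesses. If a ticket lies above $m$, its probe can be retired, and the final level of the probe covers the ticket's value. If a ticket strictly contains $m$, its credit was spent on the true run. If a ticket lies below $m$, it points to an active key below $m$. That key may be very cheap, but retiring it reduces the margin, and one unit of margin is worth at least the stake of any probe. The two splitters let us collect one of these three kinds of payment for a third of the total ticket value.

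\begin{lemma}[Progress of a round]\label{lem:progress}
Every round satisfies $S\le6\Delta_{\mathrm{keys}}+18\Delta_{\mathrm{margin}}+6\Delta_{\mathrm{run}}$.
\end{lemma}

\paragraph{Putting everything together} By Lemma~\ref{lem:progress} and~\eqref{eq:totals}, the budgets add up to $O(\Lambda)$. By Lemma~\ref{lem:cost}, so do the costs. Lemma~\ref{lem:true} turns this into $O(\OPT)$.

\section{InversionSelect: Detailed Analysis}\label{sec:details}

\subsection{The cheapest proof}

For a key $x\ne m$, let $J(x)$ consist of $m$ and all keys strictly between $x$ and $m$. Let $p(x)$ be the lightest key of $J(x)$. The following description of $\OPT$ is standard.

\begin{lemma}\label{lem:opt}
Every proof compares each key $x\ne m$ with a key of $J(x)$. Moreover,
\[
\OPT=\sum_{x\ne m}c(x,p(x)).
\]
\end{lemma}
\begin{proof}
Consider the partial order generated by the outcomes in a proof. It has a linear extension in which $m$ is preceded by exactly the keys known to be below it. It has another in which $m$ is preceded by all other keys not known to be above it. Since $m$ has rank $k$ in both, every $x\ne m$ is related to $m$ by a chain of outcomes. The first comparison on this chain joins $x$ to a key of $J(x)$, and by monotonicity it costs at least $c(x,p(x))$.

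Different keys $x$ give different comparisons, because $x$ is the endpoint farther from $m$. This proves the lower bound on $\OPT$. Conversely, the comparisons $\{x,p(x)\}$ form a proof, since iterating $p$ leads monotonically from any key to $m$.
\end{proof}

\subsection{Sweep cost analysis}

\begin{lemma}\label{lem:sweep}
The following hold in every copy, whatever answers it has received.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Keys labeled low are $\preceq f^-$, and keys labeled high are $\succeq f^+$. Hence every key strictly between the fences is live.
\item When the copy asks about $q$, the key $q$ is the lightest key strictly between the fences, and $c(x,q)\le2\ell(x)$ for every other live key $x$.
\item The comparisons of a step cost at most its price.
\end{enumerate}
\end{lemma}
\begin{proof}
A key is asked about only after it survives its check, so it is strictly between the fences. The fences therefore only move inward, which gives (a). In (b), the first claim follows from (a) and the choice of $q$, and the second is established by the for-loop.

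For (c), consider $\textsc{Check}(x)$. Each fence $f$ that is not artificial was asked about at a time when $x$ was live. Levels never decrease, so (b) gives $c(x,f)\le2\ell(x)$. The two comparisons thus cost at most $4\ell(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:true}]
Let $x\ne m$. Its initial level is at most $c(x,p(x))$. Suppose the true run executes $\textsc{Raise}(x,q)$. Then $x$ has just survived a check, so both $x$ and $m$ are strictly between the fences. So is $p(x)$, which is therefore live. Since $q$ is the lightest live key, monotonicity gives $c(x,q)\le c(x,p(x))$. Thus $\ell^*(x)\le c(x,p(x))$, and Lemma~\ref{lem:opt} gives $\sum_{x\ne m}\ell^*(x)\le\OPT$.

Next we show that $\ell^*(m)\le\OPT$. Every proof contains a comparison with $m$, so this holds if $m$ is never raised. Otherwise $\ell^*(m)=c(m,q)$ for a key $q$ that is asked about before $m$. Let $q'$ be the last key asked about before $m$. Keys are asked about from light to heavy, so $c(m,q)\le c(m,q')$. When the run asks about $m$, the key $q'$ is a fence and $m$ is the lightest key strictly between the fences. Hence $p(q')=m$, and $c(m,q')\le\OPT$. This proves $\Lambda\le2\OPT$.

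Finally, every raise more than doubles a level. The levels that a key $x$ takes in the true run therefore sum to at most $2\ell^*(x)$, and this bounds the total price of its raises. After a check, $x$ is removed, raised or asked about, so it is checked at most once at each level. Its checks have total price at most $8\ell^*(x)$. Summing over all keys gives $10\Lambda$.
\end{proof}

\subsection{The backbone and the trusted copy}

Fix a round that starts from a valid state, as specified in Section~\ref{sec:walk}. For an active key $x$, let $s(x)+e(x)$ be the largest level that $x$ attains in any copy during the walk.

\begin{lemma}\label{lem:backbone}
Throughout the round the following hold.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The copy of a gap $(a,b)$ satisfies $a\preceq f^-\prec f^+\preceq b$, and the backbone is sorted.
\item If $a\prec m\prec b$, the copy of the gap $(a,b)$ is truthful.
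\item Locating an active key $x$ against a pivot gives the correct answer and costs at most $2s(x)+2e(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) hold for the initial gap. Fences only move inward, and the answers about inactive keys are correct. A new pivot $q$ is strictly between the fences, and hence strictly inside its gap $(a,b)$. It becomes $f^+$ in the copy of $(a,q)$ and $f^-$ in the copy of $(q,b)$. This preserves (a). If one of the two new gaps strictly contains $m$, then so did $(a,b)$, and the copy of that new gap received the correct answer about $q$. This preserves (b).

For (c), the case where $x$ is a pivot follows from (a). Otherwise, consider the copy whose question created the pivot $u$, at the time of that question. If $x$ was not live, Lemma~\ref{lem:sweep} gives $x\preceq f^-\prec u$ or $u\prec f^+\preceq x$, according to its label. If $x$ was live, the same lemma gives $c(x,u)\le2\ell(x)\le2s(x)+2e(x)$.
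\end{proof}

By part (c), the conclusions of $\textsc{Split}$ are correct. The next lemma shows that the update of the trusted copy is well defined and correct. By induction, every round then starts from a valid state.

\begin{lemma}\label{lem:commit}
Suppose $g\prec m\prec h$. Then there is a ticket $[a,b]$ with $a\preceq g$ and $h\preceq b$. The last such ticket has a truthful snapshot that continues the old trusted copy, and $\Delta_{\mathrm{run}}\ge T/3$.
\end{lemma}
\begin{proof}
By the extremal choice of $g$, the tickets with $a\succ g$ have total value less than $T/3$. Likewise, the tickets with $b\prec h$ have total value less than $T/3$. Call the remaining tickets \emph{central}. Their total value exceeds $T/3$. Each of them satisfies $a\prec m\prec b$, so it was issued by rule 3 and has a snapshot.

During a refinement the finger's gap only shrinks. Throughout the refinement of a central ticket, the finger was therefore on the gap that strictly contains $m$. The copy of that gap is truthful by Lemma~\ref{lem:backbone}(b), so $m$ is live in it and no credit is lost.

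At any moment at most one gap strictly contains $m$, and its copy continues the copies of the earlier gaps that did. Hence the snapshot of the last central ticket is a truthful continuation of the old trusted copy that has received the credit of all central tickets. Once its partly paid step, if any, is executed, it has advanced by steps of total price at least $T/3$. Executing that step involves no question, so the copy remains truthful.
\end{proof}

\subsection{Round cost analysis}

The trusted copy is a prefix of the true run, so $s(x)\le\ell^*(x)$ for every key. Each of $x_1,\dots,x_i$ thus has final level at least $s(x_i)$, which gives
\begin{equation}\label{eq:stakes}
s(x_i)\le\gamma_i\qquad\text{for all } i .
\end{equation}

\begin{lemma}\label{lem:reserve}
The keys that one call of $\textsc{Split}$ locates after its first phase have total stake at most $\Delta_{\mathrm{margin}}$.
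\end{lemma}
\begin{proof}
Suppose at least one such key is located. Let $v$ be the number of active keys that the call leaves unlocated, and let $A$ and $r$ have their values at the start of the call. We claim that the margin after the call is at most $v+1$.

In case (i), the call stops when exactly $r$ located keys are below $u$. The new active set has $r+v$ keys, and $m$ still has rank $r$, so exactly $v$ active keys are above $m$. In case (ii), by symmetry, exactly $v$ active keys are below $m$ afterwards. In case (iii), $v=0$ and the new margin is $1$. This proves the claim. In particular, the margin at the end of the round satisfies $t'\le v+1$.

The keys located after the first phase belong to the reserve $x_1,\dots,x_{t-1}$. Each has a larger index than all $v$ unlocated keys. Their indices therefore lie in $\{v+1,\dots,t-1\}\subseteq\{t',\dots,t-1\}$, and~\eqref{eq:stakes} gives the bound.
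\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
The walk hands out credit at most $S$. It starts with no partial payment, and a copy holds no partial payment when it is duplicated. Hence the steps executed during the walk, in all copies together, have total price at most $S$. By Lemma~\ref{lem:sweep}(c), their comparisons cost at most $S$. If $e(x)>0$, one of these steps is a raise of $x$ with price $s(x)+e(x)$. It follows that $\sum_x e(x)\le S$.

Each probe is located at most four times, twice in the walk and once in each split. Each reserve key is located at most twice, and for free if it is a pivot. We sum the bound $2s(x)+2e(x)$ of Lemma~\ref{lem:backbone}(c) over the locations that are not free.
\begin{itemize}[noitemsep]
\item The terms $2e(x)$ contribute at most $8\sum_xe(x)\le8S$.
\item The terms $2s(x)$ of the probes contribute at most $8S$.
\item The terms $2s(x)$ of the reserve contribute at most $2\Delta_{\mathrm{margin}}$ per split, by Lemma~\ref{lem:reserve}.
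\end{itemize}
Finally, executing a partly paid step at the end of the round costs at most its price, which is at most $\Delta_{\mathrm{run}}$. The total is at most $17S+4\Delta_{\mathrm{margin}}+\Delta_{\mathrm{run}}$.
\end{proof}

\subsection{Many tickets are paid for}

\begin{lemma}\label{lem:tickets}
The tickets of a round have the following properties.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $T\ge S/2$, and each ticket has value at most $\gamma_t$.
\item The probe $x$ of a ticket $[a,b]$ satisfies $x\succeq a$.
\item Each ticket $[a,b]$ can be assigned a \emph{witness} $y\preceq b$, which is a probe or a pivot, so that no key is the witness of more than three tickets.
\end{enumerate}
\end{lemma}
\begin{proof}
The pivots to the left of the finger form a stack, which is initially empty. A right move pushes a pivot and a left move pops one. A refinement leaves the stack unchanged, because all its new pivots end up to the right of the finger. Every left move is therefore paired with its own earlier right move across the same pivot, and their probes form an inversion.

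Probes are processed in order of nonincreasing stake, so the second probe of an inversion has no more stake than the first. Only second probes fail to issue a ticket. Hence $S-T\le T$. The bound on a single ticket follows from~\eqref{eq:stakes}, since every probe has index at least $t$. This proves (a). Part (b) is immediate from rules 1 and 3.

For (c), we choose the witness as follows.
\begin{itemize}[noitemsep]
\item For a right move that is later undone, take the second probe of the inversion.
\item For a right move that is never undone, take the pivot it crossed.
\item For a refinement that creates no pivot, take its own probe.
\item For a refinement that creates pivots, take the last of them. It is the right end of the ticket.
\end{itemize}
In each case the witness is $\preceq b$. A probe is processed once, so a key is chosen at most once in the first and third cases together. It is chosen at most once in the second case, since the pivots on the final stack are distinct. It is chosen at most once in the fourth case, since it enters the backbone at most once.
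\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
If $m\in\{g,h\}$, this is the last round, and all active keys count toward $\Delta_{\mathrm{keys}}$. Then $S\le\Delta_{\mathrm{keys}}$. Otherwise at least one of the following three cases applies. In each we use $S\le2T$.

\smallskip
\emph{Case 1: $m\prec g$.} The tickets with $a\succeq g$ have total value at least $T/3$. Their probes are distinct and, by Lemma~\ref{lem:tickets}(b), are all $\succeq g$. So $\textsc{Split}(g)$ retires them. Since $s(x)\le\ell^*(x)$, we get $\Delta_{\mathrm{keys}}\ge T/3$ and $S\le6\Delta_{\mathrm{keys}}$.

\smallskip
\emph{Case 2: $h\prec m$.} The tickets with $b\preceq h$ have total value at least $T/3$. Let $z$ be the number of distinct witnesses of these tickets. By Lemma~\ref{lem:tickets} there are at most $3z$ such tickets, each of value at most $\gamma_t$. Hence $z\gamma_t\ge T/9$.

Each of these witnesses was active at the start of the round, is a probe or a pivot, and is $\preceq h\prec m$. All of them have therefore been retired by the end of $\textsc{Split}(h)$, and $r$ has decreased by at least $z$. The round started with $t=r$, so $t'\le t-z$. Consequently
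\[
\Delta_{\mathrm{margin}}=\sum_{i=t'}^{t-1}\gamma_i\ \ge\ z\gamma_t\ \ge\ T/9,
\]
and $S\le18\Delta_{\mathrm{margin}}$.

\smallskip
\emph{Case 3: $g\prec m\prec h$.} Lemma~\ref{lem:commit} gives $\Delta_{\mathrm{run}}\ge T/3$, and $S\le6\Delta_{\mathrm{run}}$.
\end{proof}

\subsection{Putting everything together: Proof of Theorem~\ref{thm:main}}

\begin{proof}
Every round has $S>0$. By Lemma~\ref{lem:progress}, it retires a key or advances the trusted copy by at least one step. An execution of the sweep has $O(n^2)$ steps, so there are $O(n^2)$ rounds. A round creates $O(n)$ copies and snapshots, so the algorithm performs polynomially many operations on keys and costs. At the end $A=\{m\}$, and the side of every other key has been recorded.

By Lemma~\ref{lem:progress} and~\eqref{eq:totals}, the budgets sum to at most $(6+18+60)\Lambda=84\Lambda$. By Lemmas~\ref{lem:cost} and~\ref{lem:true}, the total cost is at most
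\[
17\cdot84\Lambda+4\Lambda+10\Lambda\ =\ 1442\Lambda\ \le\ 2884\OPT .
\]
This proves the theorem for positive finite costs. Appendix~\ref{app:costs} extends it to all costs.
\end{proof}

\appendix

\section{Zero and infinite costs}\label{app:costs}

Suppose first that the costs are finite and that some are zero. If all are zero, any selection algorithm will do. Otherwise let $c_0$ be the least positive cost, and run InversionSelect with $\varepsilon=c_0/(3000n)$ added to every cost. The new costs are monotone, and by Lemma~\ref{lem:opt} the new optimum is $\OPT+(n-1)\varepsilon$. The algorithm therefore pays less than $2884\OPT+c_0$. If $\OPT>0$, then $\OPT\ge c_0$, and it pays at most $2885\OPT$. If $\OPT=0$, it pays less than $c_0$, so all its comparisons have original cost zero.

Now suppose that some costs are infinite. Let $\Sigma$ be the sum of the finite costs, and replace $\infty$ by $3000\Sigma+1$. This preserves monotonicity. If $\OPT=\infty$, there is no cost bound to prove. Otherwise the algorithm pays at most $2885\OPT\le2885\Sigma$, so it never makes a comparison of infinite cost.

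\section{More than one rank}\label{app:multi}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
Select the middle one of the $d$ requested ranks by Theorem~\ref{thm:main}. This partitions the other keys into those below and those above the selected key. Recurse on each part that contains a requested rank. The costs remain monotone on every subset, and the recursion has $\lceil\log_2(d+1)\rceil$ levels.

Let $P$ be a cheapest proof of all $d$ ranks. Each recursive call works on an interval $I$ of the order $\prec$ and selects some $m\in I$. By Lemma~\ref{lem:opt}, $P$ compares each $x\in I\setminus\{m\}$ with a key of $J(x)$, and $J(x)\subseteq I$. The optimum of the call is therefore at most the cost of the comparisons of $P$ inside $I$. The intervals at one level are disjoint, so each level costs at most $3000$ times the cost of $P$.

For the lower bound, take unit costs and $n=d\ge2$. The cheapest proof costs $d-1$, while any algorithm that sorts correctly makes at least $\log_2(d!)$ comparisons in expectation on a uniformly random order.
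\end{proof}

\section{Bichromatic costs}\label{app:bichromatic}

The following argument uses the one-inversion instance of Goswami and Jacob~\cite{GJ2}.

\begin{proposition}
Take $N$ red and $N$ blue keys. Let comparisons between different colors cost $1$, and let all other comparisons cost $N$. Every deterministic algorithm that selects the key of rank $N$ has competitive ratio at least $N/16$.
\end{proposition}
\begin{proof}
Run the algorithm on an order in which all red keys are below all blue keys. Consider the longest prefix of its comparisons that costs at most $N^2/8$. At most $N/8$ of these comparisons are monochromatic, and they involve at most $N/4$ keys. Since $(3N/4)^2>N^2/8$, there are a red key $x$ and a blue key $y$ that, in this prefix, are compared neither with each other nor with a key of their own color.

Form a second order by listing the other red keys, then $y$, then $x$, and then the other blue keys. Keep the old order among the other keys of each color. The prefix has the same outcomes in both orders. The key of rank $N$ is red in the first order and is $y$ in the second, so the algorithm cannot stop after the prefix. Its next comparison is the same in both orders, and hence it pays more than $N^2/8$ on the second.

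In the second order, comparing $y$ with every red key and $x$ with every other blue key is a proof of cost $2N-1$.
\end{proof}

\end{document}
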